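\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\Sem}{\mathsf S}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\cFV}{\mathsf{cFV}}
\newcommand{\RKH}{\mathsf R}
\newcommand{\Ro}{\mathsf R^{\mathsf o}}
\newcommand{\Ker}{\mathsf K}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

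\title[The covariation map with jumps]{The covariation map for arbitrary collections of semimartingales with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=(P_i;\,i\in I)$ be a collection of semimartingales with covariation structure $C$. When all paths are continuous, Kardaras proved that taking covariations with the integrators maps the closed space $\Sem(P)$ of stochastic integrals bijectively onto a stochastic reproducing kernel Hilbert space $\RKH(C)$ exactly when the drift of $P$ lies in $\RKH(C)$. We remove the continuity assumption and put no other in its place. The covariation map is a bijection if and only if the predictable characteristics of $P$ satisfy an explicit sector condition. This condition is also equivalent to a decomposition of $P$ into a drift of finite kernel norm and a centred remainder, to local maximal inequalities for all moderate functions, and to closedness of $\Sem(P)$ under uniform convergence on compacts in probability. Separate necessary and sufficient conditions are given for the map to be one-to-one and to be onto.
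\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Discussion}

For a collection $P=(P_i;\,i\in I)$ of semimartingales, let $\Sem(P)$ be the closure, in the semimartingale topology, of the simple integrals that use finitely many of the $P_i$. When $I$ is finite, its elements are the vector stochastic integrals \cite{Mem}. When $I$ is infinite, there need not be an $\bR^I$-valued integrand. Kardaras \cite{Kar} proposed to describe $Z\in\Sem(P)$ by its covariations
\[
\Gamma Z:=([Z,P_i];\,i\in I).
\]
These belong to a stochastic version $\RKH(C)$ of a reproducing kernel Hilbert space (rkHs), built from the processes $C_{ij}:=[P_i,P_j]$ alone. His main result \cite[Theorem 2.3]{Kar} concerns \emph{continuous} $P$, with drift $A$ and local martingale part $M$. It states that $\Gamma:\Sem(P)\to\RKH(C)$ is a bijection if and only if $A\in\RKH(C)$, and that $\Gamma$ is then a topological isomorphism. In particular, continuous local martingales always give a bijection.

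Jumps change the picture already for one integrator. A standard Poisson process $N$ and the martingale $N(t)-t$ have the same quadratic variation $C=N$. Here $\RKH(C)$ consists of the processes $\int_0^\cdot\eta\,\ud N$ with $\eta$ predictable and real-valued. For the integrator $N$, the map $\Gamma$ is a bijection. For the martingale it is not onto, since $\eta$ must then be locally Lebesgue-integrable. With infinitely many martingale integrators, $\Gamma$ can also fail to be one-to-one (\S\ref{sub:levy}). The Doob--Meyer drift is therefore not the right object on which to place a condition.

\subsection*{Contribution}

We determine when $\Gamma$ is a bijection for an arbitrary collection of c\`adl\`ag semimartingales. There is no assumption of integrability, quasi-left-continuity or countability, and no dominating clock is needed.

For a finite linear combination $P_\theta=\sum_i\theta_iP_i$, let $B^\theta$ be its drift and $Q^\theta$ the compensator of its quadratic variation, both computed after the jumps have been truncated at size one. The \emph{structural condition} asks that
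\[
\lim_{\lambda\to\infty}\int_0^T\sup_\theta\big(\ud B^\theta-\lambda\,\ud Q^\theta\big)<\infty,\qquad T\in\bR_+;
\]
see Definition \ref{def:struct}. For continuous $P$ the integral equals $(4\lambda)^{-1}\int_0^T\|\ud A\|^2_{\ud C}$, so this is the condition $A\in\RKH(C)$. Our main result, Theorem \ref{thm:main}, shows that the structural condition is equivalent to each of the following statements.
\begin{itemize}
\item The map $\Gamma:\Sem(P)\to\RKH(C)$ is a bijection. It is then a topological isomorphism.
\item One can write $P=A+M$, where $\int_0^\cdot\|\ud A\|^2_{\ud C}$ is finite and $M$ is centred, in a sense which for continuous paths means being a local martingale.
\item Locally, the two-sided Burkholder--Davis--Gundy inequalities hold on $\Sem(P)$ for every moderate function, convex or not.
\item The space $\Sem(P)$ is closed under uniform convergence on compacts in probability (ucp).
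\item Every ucp limit of simple integrals is a semimartingale.
\end{itemize}
The result of \cite{Kar} is the continuous case of the equivalence between the first two statements. We also separate the two halves of bijectivity: Theorem \ref{thm:halves} says exactly when $\Gamma$ is one-to-one and exactly when it is onto. That theorem and the last three statements above go beyond \cite{Kar} for continuous integrators as well.

\subsection*{Earlier work}

The closest work is \cite{Kar}, from which we take the covariation map and the kernel norm. Integration against infinitely many integrators was developed in \cite{MR} for locally square-integrable martingales, and in \cite{DP} for semimartingales by means of generalised integrands. We know of no earlier criterion for bijectivity of $\Gamma$ when there are jumps.

For finitely many integrators, closedness of spaces of stochastic integrals in $\mathbb L^p$, $p>1$, is related to norm inequalities and to BMO conditions on the drift in \cite{DMSSS,GK,CKS}. Our statements on ucp closedness are a counterpart without moments. Maximal inequalities for non-convex moderate functions fail for general martingales. Burkholder and Gundy \cite{BG} proved them under a regularity condition, and we use their method of distribution function inequalities; see also \cite{Bur}.

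Measuring the size of a process by truncated characteristics is classical \cite{Pru,KW,JS}. For L\'evy processes, our condition is an averaged form of the sector condition of \cite{BF}; see \cite[\S2.1]{KS}. Finally, the drift $A$ will come from the first-order condition of a maximisation problem. This device is familiar from the construction of martingale measures, as in \cite{Rog}, although our objective is bounded and not concave.

\subsection*{Notation}

The filtered probability space satisfies the usual conditions, and standard facts of stochastic calculus are taken from \cite{JS}. We write $\Sem$ for the c\`adl\`ag semimartingales starting at zero, $\FV$ for those of finite variation on compacts, and $\cFV$ for the continuous elements of $\FV$. For $X\in\Sem$, we write $[X]$ for the quadratic variation, $X^c$ for the continuous local martingale part, $X^*$ for the running supremum of $|X|$, and $\eta\cdot X$ for a stochastic integral. We set $\Var B:=\int_0^\cdot|\ud B|$, and $U\preceq V$ means that $V-U$ is nondecreasing. For nondecreasing processes, $U^n\to0$ means that $U^n(T)\to0$ in probability for every $T\in\bR_+$.

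We say that $X^n\to0$ in $\Sem$ if $\eta^n\cdot X^n\to0$ in ucp for every uniformly bounded sequence of predictable processes $\eta^n$. This convergence implies $[X^n]\to0$. It makes $\Sem$ an \emph{F-space}, that is, a complete metrisable topological vector space \cite{Em}. We use the open mapping theorem in the following form: a continuous linear bijection between F-spaces has a continuous inverse \cite[Corollary 2.12]{Rud}.

Throughout, $I$ is a nonempty set, $P\in\Sem^I$ and $C_{ij}:=[P_i,P_j]$. The nonempty finite subsets of $I$ form $\Fin(I)$, and $\Theta$ is the space of finitely supported elements of $\bR^I$. For $X\in\Sem^I$ and $\theta\in\Theta$, we set $X_\theta:=\sum_i\theta_iX_i$. Two collections are identified if their components are indistinguishable.

\section{Stochastic Aggregate rkHs with Jumps}

\subsection{Step integrands}

A \textbf{step integrand} is a process $\vartheta=\sum_{k=1}^m\theta^k1_{D_k}$, where $\theta^k\in\Theta$ and $(D_k)$ is a predictable partition of $\Omega\times\bR_+$. For $X\in\Sem^I$, put $\vartheta\cdot X:=\sum_k1_{D_k}\cdot X_{\theta^k}$. The processes $\vartheta\cdot P$ form a vector space $\Sem_0(P)$. It is stable under integration of predictable $\{-1,0,1\}$-valued processes, and in particular under stopping.

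Let $\Sem(P)$ be the closure of $\Sem_0(P)$ in $\Sem$. By the monotone class and dominated convergence theorems, $\Sem(P)$ is also the closure of the simple integrals, and the closed span of the processes $\eta\cdot P_i$ with $\eta$ bounded and predictable. It is therefore stable under integration of locally bounded predictable processes.

\subsection{The optional space}

For $J\in\Fin(I)$, a nonnegative definite $J\times J$ matrix $c$ and $f\in\bR^J$, set
\[
\|f\|_c^2:=\sup_{\theta\in\bR^J}\big(2\langle\theta,f\rangle-\langle\theta,c\theta\rangle\big).
\]
This equals $\langle\eta,c\eta\rangle$ if $f=c\eta$, and is infinite outside the range of $c$. Thus $\|\cdot\|_c$ is the usual rkHs norm. It is subadditive and lower semicontinuous, and the supremum may be restricted to rational $\theta$.

Let $F\in\FV^I$. Take a nondecreasing process $O$ that dominates $C_{jj}$ and $F_j$ for $j\in J$, and let $c$ and $f$ be the densities of $(C_{ij};\,i,j\in J)$ and $(F_j;\,j\in J)$ with respect to $O$. Define
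\[
E^F_J:=\int_0^\cdot\|f\|_c^2\,\ud O,\qquad
\|F\|_T^2\equiv\int_0^T\|\ud F\|^2_{\ud C}:=\esssup_{J\in\Fin(I)}E^F_J(T).
\]
By homogeneity, $E_J^F$ does not depend on the dominating measure. It is $\preceq$-increasing in $J$, and $\|\cdot\|_T$ is subadditive by Minkowski's inequality. We set
\[
\Ro(C):=\{F\in\FV^I\mid\|F\|_T<\infty\text{ for all }T\in\bR_+\},
\]
and say that $F^n\to0$ if $\|F^n\|_T\to0$ in probability for all $T$.

\begin{lemma}\label{lem:space}
The space $\Ro(C)$ is an F-space. For $F\in\Ro(C)$ and a step integrand $\vartheta$,
\begin{equation}\label{eq:cs}
\Var(\vartheta\cdot F)(T)\le\|F\|_T\,[\vartheta\cdot P](T)^{1/2}.
\end{equation}
Moreover, $\|\Gamma X\|^2_T\le[X](T)$ for every $X\in\Sem$, and
\begin{equation}\label{eq:iso}
\|\Gamma Z\|_T^2=[Z](T),\qquad Z\in\Sem(P).
\end{equation}
\end{lemma}

\begin{proof}
The bound $|\langle\theta,f\rangle|\le\|f\|_c\langle\theta,c\theta\rangle^{1/2}$ and the Cauchy--Schwarz inequality give \eqref{eq:cs}. In particular, the topology is Hausdorff, and it is clearly a metrisable vector topology.

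Given a Cauchy sequence, pass to a subsequence with $\sum_n\|F^{n+1}-F^n\|_T<\infty$ for all $T$. By \eqref{eq:cs}, each $F_i^n$ converges in variation on compacts to some $F_i\in\FV$. For fixed $J$, the densities with respect to a common dominating measure converge almost everywhere. Lower semicontinuity and Fatou's lemma give
\[
E_J^{F-F^n}(T)^{1/2}\le\sum_{m\ge n}\|F^{m+1}-F^m\|_T .
\]
Hence $F\in\Ro(C)$ and $F^n\to F$.

The inequality for $X$ follows from $2\,\ud[X,P_\theta]-\ud[P_\theta]\le\ud[X]$. If $Z=\vartheta\cdot P$ and $J$ is large enough, then $\Gamma Z$ has density $c\vartheta$ on $J$, which gives \eqref{eq:iso}. The identity extends to $\Sem(P)$ by the triangle inequalities for $\|\cdot\|_T$ and $[\cdot](T)^{1/2}$.
\end{proof}

\subsection{The predictable space}

Elements of $\Ro(C)$ correspond to optional integrands, which may use the size of a jump at the moment it occurs. Stochastic integration calls for the predictable ones. Note that $\Gamma(\vartheta\cdot P)=(\sum_j\vartheta_j\cdot C_{ij};\,i\in I)$ depends on $P$ only through $C$.

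\begin{definition}
The \textbf{stochastic aggregate rkHs} $\RKH(C)$ is the closure in $\Ro(C)$ of the collections $(\sum_j\vartheta_j\cdot C_{ij};\,i\in I)$, where $\vartheta$ is a step integrand.
\end{definition}

By Lemma \ref{lem:space}, $\Gamma:\Sem(P)\to\RKH(C)$ is a continuous linear map between F-spaces, with dense range. The next three remarks describe $\RKH(C)$ concretely; the proofs of Section \ref{sec:main} do not use them. The larger target $\Ro(C)$ is treated in \S\ref{sub:optional}.

\begin{remark}[Continuous paths]\label{rem:cont}
If $P$ is continuous, the elements of $\Ro(C)$ are continuous and $\Ro(C)$ is the space of \cite{Kar}. By \cite[\S2.3]{Kar}, each of them is the covariation of an element of $\Sem(M)$, where $M$ is the local martingale part of $P$. Since $M$ and $P$ have the same kernel, $\RKH(C)=\Ro(C)$.
\end{remark}

\begin{remark}[Finite index sets]
If $I$ is finite, $\RKH(C)$ consists of the collections $(\int_0^\cdot\sum_j\eta_j\,\ud C_{ij};\,i\in I)$ with $\eta$ predictable and $\int_0^\cdot\langle\eta,\ud C\,\eta\rangle$ finite. This is the definition in \cite[\S1.1]{Kar}. Such collections lie in $\RKH(C)$ by dominated convergence.

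Conversely, let $F^n=\Gamma(\vartheta^n\cdot P)\to F$. Pass to a subsequence and an equivalent probability under which $\sum_n2^n\|F^{n+1}-F^n\|_T^2$ and all $C_{ii}(T)$ are integrable for $T\in\bN$. Project $\vartheta^n$ onto the range of the density of the compensator of $C$; this does not change $F^n$. The projections converge almost everywhere to a predictable $\eta$, which represents $F$ by Fatou's lemma.
\end{remark}

\begin{remark}[A local test]
For $F\in\Ro(C)$, take increasing $J_n\in\Fin(I)$ with $E^F_{J_n}(T)\uparrow\|F\|^2_T$ for all $T\in\bN$. The processes $E^F_{J_n}$ converge in variation, and enlarging the $J_n$ does not change the limit. Cap the jumps of the limit at one, and let $R^F$ be the compensator of the result. Then $F\in\RKH(C)$ if and only if
\[
\essinf_{H\subseteq\Theta\text{ finite}}\int_0^T\min_{\theta\in H}\ud R^{F-\Gamma P_\theta}=0,\qquad T\in\bN.
\]
Indeed, $R^{F-\Gamma(\vartheta\cdot P)}=\sum_k1_{D_k}\cdot R^{F-\Gamma P_{\theta^k}}$. Thus the integral is the least value of $R^{F-\Gamma(\vartheta\cdot P)}(T)$ over $H$-valued step integrands, and Lemma \ref{lem:comp} applies.
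\end{remark}

\section{The Covariation Map for Arbitrary Collections of Semimartingales}\label{sec:main}

\subsection{Truncated characteristics}

Let $h(x):=(-1)\vee(x\wedge1)$. A check of cases shows that, for $r\ge1$ and $|s|\le r$,
\begin{equation}\label{eq:h}
|h(x+y)-h(x)-h(y)|\le|h(x)h(y)|,\qquad|h(sx)-sh(x)|\le r^2h(x)^2 .
\end{equation}
For $X\in\Sem$, the process $\widehat X:=X-\sum_{t\le\cdot}(\Delta X-h(\Delta X))$ has bounded jumps. Its canonical decomposition is $\widehat X=B^X+N^X$, with $B^X\in\FV$ predictable and $N^X$ a local martingale. Let $Q^X$ be the compensator of
\[
[\widehat X]=[X^c]+\sum_{t\le\cdot}h(\Delta X)^2 .
\]
The following standard facts are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:char}
Let $X$ and $X^n$, $n\in\bN$, belong to $\Sem$.
\begin{enumerate}
\item[(a)] $Q^X=\langle N^X\rangle+\sum_{t\le\cdot}(\Delta B^X)^2$ and $\Delta Q^X\le1$.
\item[(b)] If $X=\sum_{k=1}^m\zeta_k\cdot X^k$ for predictable $\{-1,0,1\}$-valued $\zeta_k$ with disjoint supports, then $B^X=\sum_k\zeta_k\cdot B^{X^k}$ and $Q^X=\sum_k|\zeta_k|\cdot Q^{X^k}$. For $K\in\cFV$, we have $B^{X+K}=B^X+K$ and $Q^{X+K}=Q^X$.
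\item[(c)] For $r\ge1$, $Q^{rX}\le r^2Q^X$ and $\Var(B^{rX}-rB^X)\le r^2Q^X$.
\item[(d)] $[X^n]\to0$ if and only if $Q^{X^n}\to0$. In that case $X^n-B^{X^n}\to0$ in $\Sem$.
\item[(e)] $X^n\to0$ in $\Sem$ if and only if $[X^n]\to0$ and $\Var B^{X^n}\to0$.
\item[(f)] If $X^n\to X$ in $\Sem$, then $\Var(B^{X^n}-B^X)\to0$, and $Q^{X^n}(\tau)\to Q^X(\tau)$ in probability for every bounded stopping time $\tau$.
\end{enumerate}
\end{lemma}

\subsection{The structural condition, and a roadmap}

Abbreviate $B^\theta:=B^{P_\theta}$ and $Q^\theta:=Q^{P_\theta}$. Let $\mathcal H$ be the family of finite sets $H\subseteq\Theta$ with $0\in H=-H$. For $H\in\mathcal H$ and $\lambda\in\bN$, define
\begin{equation}\label{eq:G}
G^\lambda_H:=\int_0^\cdot\max_{\theta\in H}\big(\ud B^\theta-\lambda\,\ud Q^\theta\big),\qquad
G^\lambda(T):=\esssup_{H\in\mathcal H}G^\lambda_H(T).
\end{equation}
The maximum is computed from predictable densities with respect to any predictable process that dominates the finitely many terms. The process $G_H^\lambda$ is predictable and nondecreasing. It increases with $H$ and decreases with $\lambda$.

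\begin{definition}\label{def:struct}
The collection $P$ satisfies the \textbf{structural condition} if
\begin{equation}\label{eq:S}
\lim_{\lambda\to\infty}G^\lambda(T)<\infty\quad\text{a.s., for every }T\in\bR_+ .
\end{equation}
\end{definition}

Lemma \ref{lem:char}(b) and the symmetry of $H$ show that
\begin{equation}\label{eq:G1}
\Var B^Z\preceq G_H^\lambda+\lambda Q^Z\quad\text{whenever }Z=\vartheta\cdot P\text{ with $\vartheta$ taking values in }H.
\end{equation}
Choosing for $\vartheta$ a pointwise maximiser in \eqref{eq:G}, we get
\begin{equation}\label{eq:G2}
B^Z=G_H^\lambda+\lambda Q^Z\quad\text{for some }Z\in\Sem_0(P).
\end{equation}
In particular $\Delta G_H^\lambda\le1$, by Lemma \ref{lem:char}(a).

In \S\ref{sub:halves} we find the kernel of $\Gamma$, decide when $\Gamma$ is onto, and deduce that \eqref{eq:S} is equivalent to bijectivity. We then draw two consequences of \eqref{eq:S}: the decomposition $P=A+M$ in \S\ref{sub:drift}, and maximal inequalities in \S\ref{sub:max}. The main theorem is assembled in \S\ref{sub:main}.

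\subsection{Injectivity and surjectivity}\label{sub:halves}

By \eqref{eq:iso}, the kernel of $\Gamma$ is
\[
\Ker:=\Sem(P)\cap\cFV .
\]
It is closed under convergence in variation and stable under bounded predictable integrands. By truncating densities, we see that if $K\in\Ker$, $B\in\cFV$ and $\ud B\ll|\ud K|$, then $B\in\Ker$.

Let $O\in\cFV$ be nondecreasing. Let $b(\theta)$ and $q(\theta)$ be predictable densities of the parts of $B^\theta$ and $Q^\theta$ that are absolutely continuous with respect to $O$. Define
\[
D_O:=\Big\{\lim_{n\to\infty}\ \esssup_{\theta\in\Theta}\ b(\theta)1_{\{q(\theta)\le1/n\}}>0\Big\}.
\]
The essential supremum refers to the $\sigma$-finite measure $\bP\otimes O$ on the predictable sets. On $D_O$, a fixed amount of drift can be produced with arbitrarily little noise.

\begin{lemma}\label{lem:ker}
For a predictable set $D$, we have $1_D\cdot O\in\Ker$ if and only if $D\subseteq D_O$ up to a $(\bP\otimes O)$-null set.
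\end{lemma}

\begin{proof}
Suppose that $Z^n=\vartheta^n\cdot P\to1_D\cdot O$ in $\Sem$. By Lemma \ref{lem:char}(f), $Q^{Z^n}\to0$ and $\Var(B^{Z^n}-1_D\cdot O)\to0$. Along a subsequence, $q(\vartheta^n)\to0$ and $b(\vartheta^n)\to1_D$ almost everywhere. Hence the limit defining $D_O$ is at least one on $D$.

For the converse, since $\Ker$ is closed, we may assume that $D$ has finite measure and that this limit exceeds some $\eps>0$ on $D$. For each $n$, the sets $\{b(\theta)>\eps,\ q(\theta)\le1/n\}$ essentially cover $D$. So there are a predictable $D^n\subseteq D$, with $D\setminus D^n$ of measure at most $1/n$, and a step integrand $\vartheta^n$ vanishing off $D^n$, such that $b(\vartheta^n)>\eps$ and $q(\vartheta^n)\le1/n$ on $D^n$. After removing a null set from $D^n$, the singular parts of the finitely many characteristics involved do not charge $D^n$.

Then $Z^n:=\vartheta^n\cdot P$ has $Q^{Z^n}\le O/n$ and $B^{Z^n}=b(\vartheta^n)\cdot O$. By Lemma \ref{lem:char}(d), $Z^n-B^{Z^n}\to0$ in $\Sem$. The integrands $\eta^n:=1_{D^n}/b(\vartheta^n)$ are bounded by $1/\eps$, so $\eta^n\cdot Z^n-1_{D^n}\cdot O\to0$. Thus $\eta^n\cdot Z^n\to1_D\cdot O$ in $\Sem$.
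\end{proof}

For predictable $B\in\FV$, let $B':=B-\sum_{t\le\cdot}\Delta B$ and $O:=\Var B'$, and define the \textbf{reduced part}
\[
B^\flat:=B-1_{D_O}\cdot B'.
\]
By Lemma \ref{lem:ker}, $B-B^\flat\in\Ker$. Moreover, $B^\flat$ is singular with respect to every $K\in\Ker$. Indeed, if $f$ is the density of the part of $K$ that is absolutely continuous with respect to $O$, then $1_{\{f\ne0\}}\cdot O\in\Ker$, so $f=0$ off $D_O$.

These two properties determine $B^\flat$, because the difference of two candidates is singular with respect to itself. Hence $B\mapsto B^\flat$ is linear and commutes with bounded predictable integration. Also $\Delta B^\flat=\Delta B$, and
\begin{equation}\label{eq:flat}
\Var B^\flat\le\Var(B-K),\qquad K\in\Ker.
\end{equation}
Define $\widetilde G^\lambda_H$ and $\widetilde G^\lambda(T)$ as in \eqref{eq:G}, with $(B^\theta)^\flat$ in place of $B^\theta$. Then \eqref{eq:G1} and \eqref{eq:G2} hold with $(B^Z)^\flat$ and $\widetilde G^\lambda_H$ in place of $B^Z$ and $G^\lambda_H$.

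\begin{theorem}\label{thm:halves}
The map $\Gamma:\Sem(P)\to\RKH(C)$ is
\begin{enumerate}
\item one-to-one if and only if $D_O$ is $(\bP\otimes O)$-null for every nondecreasing $O\in\cFV$;
\item onto if and only if $\lim_{\lambda\to\infty}\widetilde G^\lambda(T)<\infty$ a.s.\ for every $T$. In that case these limits are zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Lemma \ref{lem:ker}, since $K\in\Ker$ implies $\Var K\in\Ker$. For (2), consider the property
\begin{equation}\label{eq:modK}
Z^n\in\Sem_0(P),\ [Z^n]\to0\quad\Longrightarrow\quad Z^n-K^n\to0\text{ in $\Sem$ for some }K^n\in\Ker .
\end{equation}

\smallskip\noindent\underline{Step 1}: \emph{$\Gamma$ is onto if and only if \eqref{eq:modK} holds.} If $\Gamma$ is onto, it induces a continuous bijection from the F-space $\Sem(P)/\Ker$ to $\RKH(C)$. The open mapping theorem and \eqref{eq:iso} give \eqref{eq:modK}. Conversely, assume \eqref{eq:modK}, let $F\in\RKH(C)$, and take $Z^n\in\Sem_0(P)$ with $\Gamma Z^n\to F$. Applied to differences, \eqref{eq:modK} shows that $(Z^n)$ is Cauchy in $\Sem(P)/\Ker$. Any representative $Z$ of the limit has $\Gamma Z=F$.

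\smallskip\noindent\underline{Step 2}: \emph{Finiteness of the limits implies \eqref{eq:modK}.} Let $Z^n\in\Sem_0(P)$ with $[Z^n]\to0$. Choose $r_n\to\infty$ so slowly that $Y^n:=r_nZ^n$ still has $[Y^n]\to0$, and write $B^n:=B^{Y^n}$. For each $\lambda$,
\[
\Var(B^n)^\flat(T)\le\widetilde G^\lambda(T)+\lambda Q^{Y^n}(T).
\]
Here $Q^{Y^n}\to0$, and the events $\{\widetilde G^\lambda(T)<\infty\}$ increase to $\Omega$. Hence $(B^n)^\flat/r_n\to0$ in variation. With $K^n:=(B^n-(B^n)^\flat)/r_n\in\Ker$, Lemma \ref{lem:char}(d) gives
\[
Z^n-K^n=\frac{Y^n-B^n}{r_n}+\frac{(B^n)^\flat}{r_n}\to0\quad\text{in }\Sem.
\]

\smallskip\noindent\underline{Step 3}: \emph{\eqref{eq:modK} implies that the limits are zero.} Suppose that the limit does not vanish for some $T$. As $\mathcal H$ is directed, there are $\eps\in(0,1)$ and $H_n\in\mathcal H$ with $\bP[\widetilde G^n_{H_n}(T)>\eps]>\eps$ for all $n$. Take $Y^n\in\Sem_0(P)$ with
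\[
(B^{Y^n})^\flat=\widetilde G^n_{H_n}+nQ^{Y^n}.
\]
This process is nondecreasing, with jumps at most one. Let $Z^n$ be $Y^n$ stopped when it first reaches or exceeds $\eps$. Then $Q^{Z^n}\le2/n$, so $[Z^n]\to0$, while $\bP[(B^{Z^n})^\flat(T)\ge\eps]>\eps$. But \eqref{eq:modK} and Lemma \ref{lem:char}(b),(e) give $\Var(B^{Z^n}-K^n)\to0$. By \eqref{eq:flat}, this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:bij}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma:\Sem(P)\to\RKH(C)$ is a bijection.
\item[(ii)] The structural condition \eqref{eq:S} holds.
\item[(iii)] If $Z^n\in\Sem_0(P)$ and $[Z^n]\to0$, then $Z^n\to0$ in $\Sem$.
\item[(iv)] If $Z^n\in\Sem_0(P)$ and $[Z^n]\to0$, then $Z^n(T)\to0$ in probability for every $T$.
\end{enumerate}
In that case $\Gamma$ is a topological isomorphism, and $\lim_{\lambda\to\infty}G^\lambda(T)=0$ for every $T$.
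\end{proposition}

\begin{proof}
Under (i) we have $\Ker=\{0\}$, so $\widetilde G^\lambda=G^\lambda$. Theorem \ref{thm:halves} gives (ii) with limit zero, and the open mapping theorem gives continuity of $\Gamma^{-1}$.

Under (ii), Step 2 above applies with $B^n$ and $G^\lambda$ in place of $(B^n)^\flat$ and $\widetilde G^\lambda$, and with $K^n=0$. This gives (iii).

Under (iii), $\Gamma$ is onto by Step 1. If $K\in\Ker$, take $Z^n\in\Sem_0(P)$ converging to $K$. Then $[Z^n]\to0$, so $K=0$. This gives (i).

Clearly (iii) implies (iv). Assume (iv), let $[Z^n]\to0$, and take predictable signs $\zeta^n$ with $\zeta^n\cdot B^{Z^n}=\Var B^{Z^n}$. Then $(\zeta^n\cdot Z^n)(T)\to0$ by (iv), and $\zeta^n\cdot Z^n-\Var B^{Z^n}\to0$ by Lemma \ref{lem:char}(d). Hence $\Var B^{Z^n}\to0$, and (iii) follows from Lemma \ref{lem:char}(e).
\end{proof}

For $\lambda\in\bN$, call a bounded stopping time $\tau$ \textbf{$\lambda$-regular} if
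\begin{equation}\label{eq:reg}
\Var B^Z(\tau)\le2+\lambda Q^Z(\tau),\qquad Z\in\Sem(P).
\end{equation}

\begin{lemma}\label{lem:loc}
Under \eqref{eq:S}, there are $\lambda_n\in\bN$ and $\lambda_n$-regular stopping times $\tau_n\uparrow\infty$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:bij}, we can choose $\lambda_n$ with $\bP[G^{\lambda_n}(n)\ge1]\le2^{-n}$. The stopping times $n\wedge\inf\{t\mid G_H^{\lambda_n}(t)\ge1\}$ decrease as $H$ increases. Their essential infimum $\rho_n$ is therefore the limit of a decreasing sequence of them, and is a stopping time. We have $\bP[\rho_n<n]\le2^{-n}$, and $G_H^{\lambda_n}(\rho_n)\le2$ for each $H$. By the Borel--Cantelli lemma, $\tau_n:=\inf_{m\ge n}\rho_m$ increases to infinity. Now \eqref{eq:G1} gives \eqref{eq:reg} on $\Sem_0(P)$, and Lemma \ref{lem:char}(f) extends it to $\Sem(P)$.
\end{proof}

\subsection{Splitting off the drift}\label{sub:drift}

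\begin{definition}
A collection $M\in\Sem^I$ is \textbf{centred relative to $P$} if there is a locally bounded predictable process $\kappa\ge0$ such that
\begin{equation}\label{eq:centred}
\Var B^{M_\theta}\preceq\kappa\cdot Q^\theta,\qquad\theta\in\Theta.
\end{equation}
\end{definition}

Suppose that $P$ and $M$ are continuous. Replacing $\theta$ by $r\theta$, with $r>0$, multiplies the left side of \eqref{eq:centred} by $r$ and the right side by $r^2$. Hence $M$ is centred exactly when it consists of local martingales.

With jumps, $\theta\mapsto B^\theta$ is not linear, so there is no ready-made drift to subtract from $P$. The next result constructs one.

\begin{proposition}\label{prop:drift}
Under \eqref{eq:S}, there is $A\in\Ro(C)$ such that $P-A$ is centred relative to $P$.
\end{proposition}

\begin{proof}
It suffices to find, for a $\lambda$-regular $\tau$, some $A\in\Ro(C)$ and a constant $\kappa$ such that $M=P-A$ satisfies \eqref{eq:centred} on $[0,\tau]$. These solutions can then be pasted along the intervals $(\tau_{n-1},\tau_n]$ of Lemma \ref{lem:loc}, with $\tau_0=0$. In the expectations below, processes are evaluated at $\tau$ and sums run over $t\le\tau$.

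\smallskip\noindent\underline{Step 1}: \emph{A maximisation problem.} Let $\mathcal V$ be the set of $Z\in\Sem_0(P)$ that are stopped at $\tau$ and satisfy
\[
\chi(Z):=\bE Q^Z=\bE\Big([Z^c]+\sum h(\Delta Z)^2\Big)<\infty .
\]
Since $|h|$ is subadditive, $\mathcal V$ is a vector space. By \eqref{eq:reg}, $\beta(Z):=\bE B^Z$ is well defined on $\mathcal V$, and $|\beta|\le2+\lambda\chi$. For $Y,Z\in\mathcal V$, the process $\widehat{Y+Z}-\widehat Y-\widehat Z$ is the sum of its jumps, and has integrable variation by \eqref{eq:h}. Its compensator is $B^{Y+Z}-B^Y-B^Z$. Therefore
\begin{equation}\label{eq:add}
\beta(Y+Z)-\beta(Y)-\beta(Z)=\bE\sum\big(h(\Delta Y+\Delta Z)-h(\Delta Y)-h(\Delta Z)\big).
\end{equation}

Define
\[
u(x):=\frac{x-(2\lambda+4)x^2}{1+x^2}.
\]
We have $|x/(1+x^2)-h(x)|\le h(x)^2$ and $h(x)^2/2\le x^2/(1+x^2)\le h(x)^2$. Hence
\[
-(2\lambda+5)h^2\le u-h\le-(\lambda+1)h^2 .
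\]
The functions $u$, $u'$ and $u''$ are bounded, and $u'(0)=1$. So there is a constant $k\ge\lambda+1$ such that, for all $y,z\in\bR$,
\begin{equation}\label{eq:taylor}
|u(y+z)-u(y)-u'(y)h(z)|\le kh(z)^2,\qquad|1-u'(y)|\le k|h(y)| .
\end{equation}
On $\mathcal V$, consider the real-valued functional
\[
\mathcal J(Z):=\beta(Z)-(\lambda+1)\bE[Z^c]+\bE\sum(u-h)(\Delta Z).
\]
Then $\mathcal J(0)=0$ and $\mathcal J\le\beta-(\lambda+1)\chi\le2-\chi$. Choose $Y^n\in\mathcal V$ with $0\le\mathcal J(Y^n)\to\sup\mathcal J$. These satisfy $\chi(Y^n)\le2$.

\smallskip\noindent\underline{Step 2}: \emph{The first-order condition.} Put $L^n:=2(\lambda+1)(Y^n)^c$ and $\ell^n:=1-u'(\Delta Y^n)$. For $Z\in\mathcal V$, \eqref{eq:add} and \eqref{eq:taylor} give
\begin{align*}
\mathcal J(Y^n+Z)-\mathcal J(Y^n)
&=\beta(Z)-\bE[L^n,Z^c]-(\lambda+1)\bE[Z^c]\\
&\quad+\bE\sum\big(u(\Delta Y^n+\Delta Z)-u(\Delta Y^n)-h(\Delta Z)\big)\\
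&\ge\beta(Z)-\bE[L^n,Z^c]-\bE\sum\ell^nh(\Delta Z)-k\chi(Z).
\end{align*}
The upper limit of the left side, as $n\to\infty$, is at most zero.

The sequence $(L^n)$ is bounded in the Hilbert space of continuous square-integrable martingales. Let $\Lambda:=\bigcup_n\{\Delta Y^n\ne0\}$, a countable union of graphs of stopping times. By \eqref{eq:taylor}, $|\ell^n|\le k$, and $(\ell^n)$ is bounded in the Hilbert space of optional processes $\ell$ vanishing off $\Lambda$, with squared norm $\bE\sum\ell^2$. Let $(L,\ell)$ be a weak limit of a subsequence. Closed convex sets are weakly closed, so $|\ell|\le k$. Passing to the limit, we obtain
\begin{equation}\label{eq:foc}
\beta(Z)-\bE[L,Z]-\bE\sum\ell\,h(\Delta Z)\le k\chi(Z),\qquad Z\in\mathcal V .
\end{equation}

\smallskip\noindent\underline{Step 3}: \emph{The drift.} For $Z\in\Sem$, set
\[
A^Z:=[L,Z]+\sum_{t\le\cdot}\ell\,\Delta Z .
\]
The sum converges absolutely by the Cauchy--Schwarz inequality, and $A^Z$ is linear in $Z$. Let $A_i:=A^{P_i}$. For every $\theta$ we have $2A_\theta-[P_\theta]\preceq[L]+\sum_{t\le\cdot}\ell^2$. Thus $\|A\|_T^2\le[L](T)+\sum_{t\le T}\ell^2$, and $A\in\Ro(C)$.

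For $Z\in\mathcal V$, the process $W:=Z-A^Z$ has jumps $(1-\ell)\Delta Z$, and
\[
\widehat W=\widehat Z-[L,Z]-\sum_{t\le\cdot}\ell\,h(\Delta Z)+\sum_{t\le\cdot}\big(h((1-\ell)\Delta Z)-(1-\ell)h(\Delta Z)\big).
\]
By \eqref{eq:h}, the terms of the last sum are at most $(1+k)^2h(\Delta Z)^2$ in absolute value. So $\widehat W-\widehat Z$ has integrable variation, and \eqref{eq:foc} gives
\[
\bE B^W\le\kappa\chi(Z),\qquad\kappa:=k+(1+k)^2.
\]
Take $Z=\pm1_D\cdot P_\theta$, where $D\subseteq[0,\tau]$ is predictable and $\bE(1_D\cdot Q^\theta)<\infty$. Then $W=\pm1_D\cdot M_\theta$, so
\[
|\bE(1_D\cdot B^{M_\theta})|\le\kappa\,\bE(1_D\cdot Q^\theta).
\]
Both $B^{M_\theta}$ and $Q^\theta$ are predictable, and $Q^\theta$ is locally bounded. Hence \eqref{eq:centred} holds on $[0,\tau]$.
\end{proof}

\subsection{Maximal inequalities}\label{sub:max}

A function $\Phi:\bR_+\to\bR_+$ is \textbf{moderate} if it is continuous and nondecreasing, $\Phi(0)=0$, and $\Phi(2x)\le k\Phi(x)$ for some $k\ge1$ and all $x$. Examples are $1\wedge x$, and $x^p$ for every $p>0$.

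\begin{proposition}\label{prop:bdg}
Let $\tau$ be $\lambda$-regular and $\Phi$ moderate. There is a constant $c$, depending only on $\lambda$ and $k$, such that
\begin{equation}\label{eq:bdg}
c^{-1}\,\bE\Phi\big([Z](\tau)^{1/2}\big)\le\bE\Phi\big(Z^*(\tau)\big)\le c\,\bE\Phi\big([Z](\tau)^{1/2}\big),\qquad Z\in\Sem(P).
\end{equation}
\end{proposition}

\begin{proof}
All processes in this proof are stopped at $\tau$. Put $c_0:=2\lambda+10$ and let $\delta\in(0,1)$. We first show that, if $Y\in\Sem(P)$ vanishes on $[0,\sigma]$ for a stopping time $\sigma$, then
\begin{equation}\label{eq:tail}
\bP[Y^*(\tau)>1]\le c_0\delta\,\bP[\sigma<\infty]+(c_0/\delta)\,\bP\big[[Y](\tau)>\delta^2\big].
\end{equation}
Call the two probabilities on the right $p$ and $p'$. Let $X$ be $Y$ stopped when $[Y]$ first exceeds $\delta^2$. The jumps of $[\widehat X]$ are at most one, so $\bE Q^X(\tau)\le\delta^2p+p'$. Apply \eqref{eq:reg} to $X/\delta$ and use Lemma \ref{lem:char}(c). Since $B^X$ vanishes on $[0,\sigma]$, this gives
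\[
\Var B^X(\tau)\le2\delta1_{\{\sigma<\infty\}}+(\lambda+1)Q^X(\tau)/\delta .
\]
On $\{[Y](\tau)\le\delta^2\}$ we have $Y=B^X+N^X$. The inequalities of Markov and Doob, with Lemma \ref{lem:char}(a), yield
\[
\bP[Y^*(\tau)>1]\le p'+2\,\bE\Var B^X(\tau)+4\,\bE Q^X(\tau),
\]
and \eqref{eq:tail} follows.

Now fix $Z\in\Sem(P)$. We claim that, for $(U,V)$ equal to $(Z^*(\tau),[Z](\tau)^{1/2})$ in either order,
\begin{equation}\label{eq:good}
\bP[U>3]\le c_0\delta\,\bP[U>1]+(1+c_0/\delta)\,\bP[V>\delta/4].
\end{equation}

If $U=Z^*(\tau)$, let $\sigma:=\inf\{t\mid|Z(t)|>1\}$ and $Y:=1_{(\sigma,\infty)}\cdot Z$. Then $[Y]\le[Z]$. On $\{U>3,\,V\le\delta/4\}$ we have $|Z(\sigma)|\le2$, so $Y^*(\tau)>1$. Thus \eqref{eq:tail} gives \eqref{eq:good}.

If $U=[Z](\tau)^{1/2}$, let $\sigma$ and $\rho$ be the first times at which $[Z]$ exceeds $1$ and $9$, and let $Y:=(Z_-1_{(\sigma,\rho]})\cdot Z$. On $\{V\le\delta/4\}$ the jumps of $[Z]$ are less than one, so $[Y](\tau)\le10\delta^2/16$. If in addition $U>3$, then
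\[
2Y(\rho)=Z(\rho)^2-Z(\sigma)^2-[Z](\rho)+[Z](\sigma)\le1-9+2,
\]
so $Y^*(\tau)>1$. Again \eqref{eq:tail} gives \eqref{eq:good}.

Apply \eqref{eq:good} to $Z/a$ and integrate with respect to $\ud\Phi(a)$:
\[
k^{-2}\,\bE\Phi(U)\le\bE\Phi(U/3)\le c_0\delta\,\bE\Phi(U)+(1+c_0/\delta)\,\bE\Phi(4V/\delta).
\]
For bounded $\Phi$, the choice $\delta=1/(2c_0k^2)$ and the doubling property give \eqref{eq:bdg}. In general, use $\Phi\wedge m$, which is moderate with the same $k$, and let $m\to\infty$.
\end{proof}

\subsection{Isomorphism and the structural condition}\label{sub:main}

\begin{theorem}\label{thm:main}
For an arbitrary collection $P\in\Sem^I$, the following statements are equivalent:
\begin{enumerate}
\item The covariation map $\Gamma:\Sem(P)\to\RKH(C)$ is a bijection.
\item The structural condition \eqref{eq:S} holds.
\item $P=A+M$, where $A\in\Ro(C)$ and $M$ is centred relative to $P$.
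\item There are bounded stopping times $\tau_n\uparrow\infty$ such that, for every $n$ and every moderate $\Phi$, \eqref{eq:bdg} holds with $\tau=\tau_n$ and some constant $c$.
\item $\Sem(P)$ is closed under ucp convergence.
\item Every ucp limit of simple integrals with respect to $P$ is a semimartingale.
\end{enumerate}
In that case $\Gamma$ is a topological isomorphism, and the ucp and semimartingale topologies agree on $\Sem(P)$. The inverse of $\Gamma$ is
\begin{equation}\label{eq:inverse}
\RKH(C)\ni F\longmapsto\int_0^\cdot\langle\ud F,\ud A\rangle_{\ud C}+\int_0^\cdot\langle\ud F,\ud M\rangle_{\ud C},
\end{equation}
where the two terms denote the unique continuous extensions to $\RKH(C)$ of the maps $\Gamma(\vartheta\cdot P)\mapsto\vartheta\cdot A$ and $\Gamma(\vartheta\cdot P)\mapsto\vartheta\cdot M$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:bij} gives $(1)\Leftrightarrow(2)$ and the isomorphism. Proposition \ref{prop:drift} gives $(2)\Rightarrow(3)$. Lemma \ref{lem:loc} and Proposition \ref{prop:bdg} give $(2)\Rightarrow(4)$. The implication $(5)\Rightarrow(6)$ is trivial.

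\smallskip\noindent\underline{Step 1}: $(3)\Rightarrow(1)$. Let $Z^n=\vartheta^n\cdot P$ with $[Z^n]\to0$. By \eqref{eq:cs}, $\vartheta^n\cdot A\to0$ in variation. Hence $W^n:=\vartheta^n\cdot M$ has $[W^n]\to0$. By \eqref{eq:centred} and Lemma \ref{lem:char}(b),(d),
\[
\Var B^{W^n}\le\kappa\cdot Q^{Z^n}\to0 .
\]
So $W^n\to0$ and $Z^n\to0$ in $\Sem$, which is Proposition \ref{prop:bij}(iii). The argument also shows that the two linear maps in \eqref{eq:inverse} are well defined and continuous on $\Gamma(\Sem_0(P))$. They extend by density, and their sum is $\Gamma^{-1}$.

\smallskip\noindent\underline{Step 2}: $(4)\Rightarrow(5)$. Take $\Phi(x)=1\wedge x$. The upper bound in \eqref{eq:bdg} gives Proposition \ref{prop:bij}(iv), so $\Gamma$ is a topological isomorphism. If $Z^n\in\Sem(P)$ tends to zero in ucp, the lower bound gives $[Z^n]\to0$, and hence $Z^n\to0$ in $\Sem$. The two vector topologies therefore agree on $\Sem(P)$. In particular $\Sem(P)$ is complete, and so closed, for ucp convergence.

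\smallskip\noindent\underline{Step 3}: $(6)\Rightarrow(1)$. Let $\mathcal U$ be the ucp closure of the simple integrals among adapted c\`adl\`ag processes. It is an F-space that contains $\Sem(P)$. By (6) it is a subspace of $\Sem$, and it is closed there because the topology of $\Sem$ is finer. By the open mapping theorem, the two topologies agree on $\mathcal U$.

Let $Z^n\in\Sem_0(P)$ with $[Z^n]\to0$. We choose a predictable $\{-1,1\}$-valued $\zeta^n$ so that $W^n:=\zeta^n\cdot B^{Z^n}$ moves as follows. It increases with $\Var B^{Z^n}$ until it is at least $1/n$, then decreases at the same rate until it is at most $-1/n$, and so on. The direction is constant on the left-open, right-closed intervals between switching times. These times tend to infinity, because each completed leg uses variation at least $1/n$.

The process $W^n$ overshoots the levels $\pm1/n$ by at most one jump of $B^{Z^n}$. Lemma \ref{lem:char}(a) therefore gives
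\[
(W^n)^*(T)\le1/n+Q^{Z^n}(T)^{1/2}.
\]
By Lemma \ref{lem:char}(d), $\zeta^n\cdot Z^n=W^n+\zeta^n\cdot(Z^n-B^{Z^n})$ tends to zero in ucp. As it lies in $\mathcal U$, it tends to zero in $\Sem$. Then so does $Z^n=\zeta^n\cdot(\zeta^n\cdot Z^n)$, and Proposition \ref{prop:bij} gives (1).
\end{proof}

\begin{remark}
For continuous $P$, the decomposition in (3) is necessarily the Doob--Meyer decomposition. By Remark \ref{rem:cont}, the equivalence $(1)\Leftrightarrow(3)$ is then \cite[Theorem 2.3]{Kar}. With jumps, $A$ need not be predictable or unique: for a symmetric compound Poisson process, both $A=0$ and $A=P$ work. Note also that \eqref{eq:centred} compares the drift of $M$ with the noise of $P$. We do not claim that $M$ can be chosen centred relative to itself.
\end{remark}

\subsection{The optional space as a target}\label{sub:optional}

One could ask instead for a bijection onto $\Ro(C)$. Since $\Gamma$ takes values in $\RKH(C)$, this happens exactly when \eqref{eq:S} holds and $\RKH(C)=\Ro(C)$. The next result shows that the whole collection then has only finitely many jump times on each compact interval. This is why $\RKH(C)$ is the appropriate target.

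\begin{proposition}
Suppose that $\Gamma$ maps $\Sem(P)$ bijectively onto $\Ro(C)$. Let $n_J(T)$ be the number of times in $[0,T]$ at which some $P_j$, $j\in J$, jumps. Then $\esssup_{J\in\Fin(I)}n_J(T)<\infty$ for every $T$.
\end{proposition}

\begin{proof}
Fix $J\in\Fin(I)$ and $\eps>0$, and let $X$ count the times at which $\max_{j\in J}|\Delta P_j|>\eps$. By Lemma \ref{lem:space}, $\Gamma X\in\Ro(C)$, so $\Gamma X=\Gamma Z$ for some $Z\in\Sem(P)$. The process $K:=Z-X$ has $[K,P_i]=0$ for all $i$. Hence $[K,Z]=0$ by approximation, and $[K,X]=0$ because $K$ does not jump when $X$ does. So $[K]=0$, that is, $K\in\cFV$.

Let $\tau$ be $\lambda$-regular. For $r\ge1$ we have $B^{rZ}=Q^X+rK$ and $Q^{rZ}=Q^X$. Letting $r\to\infty$ in \eqref{eq:reg} shows that $K=0$ on $[0,\tau]$. For $r=1/(2\lambda)$, \eqref{eq:reg} then reads $rQ^X(\tau)\le2+\lambda r^2Q^X(\tau)$. Thus $\bE X(\tau)=\bE Q^X(\tau)\le8\lambda$, whatever $J$ and $\eps$ are. Monotone convergence and Lemma \ref{lem:loc} finish the proof.
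\end{proof}

\section{Examples and Applications}

Suppose that one nondecreasing $O\in\cFV$ dominates all $B^\theta$ and $Q^\theta$. By Lemma \ref{lem:char}(f), it then dominates every element of $\Ker$. In Theorem \ref{thm:halves}(1) only this $O$ needs to be tested, and $(B^\theta)^\flat=(1-1_{D_O})\cdot B^\theta$. We use this in the next two subsections.

\subsection{Continuous integrators}

Let $I$ be countable and $P$ continuous, with drift rate $a$ and covariation rate $c$ relative to a clock $O$. Let $\|a\|_c$ be the supremum of the norms of the finite restrictions of $a$. Then $b(\theta)=\langle\theta,a\rangle$ and $q(\theta)=\langle\theta,c\theta\rangle$. The supremum of $b$ over $\{q\le1/n\}$ is $\|a\|_c/\sqrt n$, so $D_O=\{\|a\|_c=\infty\}$. Theorem \ref{thm:halves} splits the condition of \cite{Kar} into two parts:
\begin{align*}
\Gamma\text{ is one-to-one}&\iff\|a\|_c<\infty\quad(\bP\otimes O)\text{-a.e.},\\
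\Gamma\text{ is onto}&\iff\int_0^T\|a\|_c^2\,1_{\{\|a\|_c<\infty\}}\,\ud O<\infty\quad\text{for all }T.
\end{align*}

\subsection{L\'evy integrators}\label{sub:levy}

Let $I$ be arbitrary, and suppose that every $P_\theta$ is a L\'evy process in the given filtration, with Gaussian variance $\sigma_\theta^2$ and L\'evy measure $\nu_\theta$. Then $B^\theta(t)=b(\theta)t$ and $Q^\theta(t)=q(\theta)t$, where $b(\theta)$ is the drift coefficient for the truncation $h$ and $q(\theta)=\sigma_\theta^2+\int h^2\,\ud\nu_\theta$.

\begin{corollary}\label{cor:levy}
The map $\Gamma$ is one-to-one if and only if $q(\theta^n)\to0$ implies $b(\theta^n)\to0$. If it is not one-to-one, then it is onto. It is a bijection if and only if
\begin{equation}\label{eq:sector}
\sup_{\theta\in\Theta}\frac{|b(\theta)|}{1+q(\theta)}<\infty .
\end{equation}
\end{corollary}

\begin{proof}
Take $O(t)=t$. The set $D_O$ is empty if the stated implication holds. Otherwise it is all of $\Omega\times\bR_+$, and then $\widetilde G^\lambda=0$. Finally, $G^\lambda(T)=T\sup_\theta(b(\theta)-\lambda q(\theta))$, which is finite for some $\lambda$ exactly under \eqref{eq:sector}.
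\end{proof}

Write $\bE\exp(\mathrm iP_\theta(t))=\exp(-t\psi(\theta))$. We have $|h(x)-\sin x|\le2h(x)^2$, and $1-x^{-1}\sin x$ is comparable with $h(x)^2$. By the L\'evy--Khintchine formula, \eqref{eq:sector} says that for some constant $k$,
\[
|\operatorname{Im}\psi(\theta)|\le k\Big(1+\int_0^1\operatorname{Re}\psi(s\theta)\,\ud s\Big),\qquad\theta\in\Theta .
\]
Since $\operatorname{Re}\psi\le2q$, the classical sector condition $|\operatorname{Im}\psi|\le k(1+\operatorname{Re}\psi)$ is sufficient.

All three possibilities left by Corollary \ref{cor:levy} occur.
\begin{itemize}
\item A standard Poisson process has $b(\theta)=h(\theta)$ and $q(\theta)=h(\theta)^2$, so $\Gamma$ is a bijection.
\item After compensation, $b(\theta)=h(\theta)-\theta$. Now $\Gamma$ is one-to-one but not onto.
\item Let $P_i$, $i\in\bN$, be independent compensated Poisson processes with intensities $1/i$. For $P_\theta=iP_i$ we have $q(\theta)=1/i$ and $b(\theta)=1/i-1$. So $\Gamma$ is onto but not one-to-one, and the process $t\mapsto t$ lies in $\Sem(P)$. This loss of the local martingale property is known; see \cite{DP}.
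\end{itemize}

As a last example, let $P_i(t)=a_it+S_i(t)$, where the $S_i$ are independent copies of a symmetric $\alpha$-stable process and $0<\alpha\le2$. Then $b(\theta)=\sum_ia_i\theta_i$, and $q(\theta)$ is a constant multiple of $\sum_i|\theta_i|^\alpha$. For $\alpha>1$, the map $\Gamma$ is a bijection exactly when $a\in\ell^{\alpha/(\alpha-1)}(I)$. For $\alpha=1$ the condition is that $a$ is bounded, and for $\alpha<1$ it is that $a=0$. The case $\alpha=2$ is the square-summability condition given by \cite{Kar}.

\subsection{Market viability}

Regard $P$ as the discounted gains of a family of assets. For continuous $P$, the structural condition is equivalent to viability, also known as no unbounded profit with bounded risk \cite[Theorem 3.3]{Kar}. Each statement of Theorem \ref{thm:main} then characterises viability. For instance, a continuous semimartingale market is viable exactly when every ucp limit of simple gains processes is a semimartingale.

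With jumps, neither condition implies the other. The Poisson process satisfies \eqref{eq:S} and is not viable, while its compensated version is viable and violates \eqref{eq:S}. Our results therefore do not address the existence of local martingale deflators, for which see the counterexample in \cite[Section 6]{CKT}. The structural condition does keep a financial meaning when risk is measured by realised variance.

\begin{corollary}
The structural condition holds if and only if there is no unbounded profit with bounded quadratic variation. This means that, for every $T$ and every sequence of simple integrals $Z^n$ with $([Z^n](T))$ bounded in probability, $(Z^n(T))$ is bounded in probability. In particular, \eqref{eq:S} is invariant under equivalent changes of probability.
\end{corollary}

\begin{proof}
Assume \eqref{eq:S}, and stop such a sequence at $T$. For any $\eps_n\to0$ we have $[\eps_nZ^n]\to0$, so $\eps_nZ^n(T)\to0$ by Theorem \ref{thm:main}. Hence $(Z^n(T))$ is bounded in probability.

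Conversely, the stated property extends to sequences in $\Sem(P)$ by density. If $[Z^n]\to0$, choose $r_n\to\infty$ with $[r_nZ^n]\to0$. Then $(r_nZ^n(T))$ is bounded in probability, so $Z^n(T)\to0$. This is Proposition \ref{prop:bij}(iv).
\end{proof}

\appendix

\section{Truncated Characteristics and Convergence}\label{app}

\begin{lemma}\label{lem:comp}
Let $U^n\in\FV$ be nondecreasing with jumps at most one, and let $V^n$ be its compensator. Then $U^n\to0$ if and only if $V^n\to0$. In that case, for each $T$ there are stopping times $\rho_n\le T$ with $\bP[\rho_n=T]\to1$ and $\bE V^n(\rho_n)\to0$.
\end{lemma}

\begin{proof}
Suppose that $U^n\to0$, and let $\rho_n:=T\wedge\inf\{t\mid U^n(t)\ge1\}$. Then $\bP[\rho_n=T]\to1$ and $U^n(\rho_n)\le2$. By bounded convergence, $\bE V^n(\rho_n)=\bE U^n(\rho_n)\to0$, so $V^n\to0$. The jumps of $V^n$ are the predictable projection of those of $U^n$, so they are also at most one. The two processes can therefore exchange roles.
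\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:char}]
For (a), take compensators in
\[
[\widehat X]=[N^X]+2\,\Delta B^X\cdot N^X+\sum_{t\le\cdot}(\Delta B^X)^2,
\]
and note that $\Delta[\widehat X]\le1$. Statement (b) holds because $h$ is odd, so that $\widehat X=\sum_k\zeta_k\cdot\widehat{X^k}$, and because $\widehat{X+K}=\widehat X+K$. For (c), use $|h(rx)|\le r|h(x)|$ and \eqref{eq:h}, since $B^{rX}-rB^X$ is the compensator of $\sum_{t\le\cdot}(h(r\Delta X)-rh(\Delta X))$.

We have $1\wedge[X]=1\wedge[\widehat X]$, so the equivalence in (d) follows from Lemma \ref{lem:comp}. If $[X^n]\to0$, then $X^n=\widehat{X^n}$ on $[0,T]$ with probability tending to one. By (a) and Lemma \ref{lem:comp}, $\bE\langle N^{X^n}\rangle(\rho_n)\to0$. Doob's inequality gives $N^{X^n}\to0$ in $\Sem$, which completes (d).

Predictable processes in $\FV$ tend to zero in $\Sem$ exactly when their variations tend to zero, as one sees by integrating the predictable signs of their increments. Thus (e) follows from (d).

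Finally, by \eqref{eq:h} and the subadditivity of $|h|$, for every $Y\in\Sem$ and $\eps>0$,
\[
\Var(B^{X+Y}-B^X-B^Y)\le\eps Q^X+\eps^{-1}Q^Y,\qquad Q^{X+Y}\le(1+\eps)Q^X+(1+\eps^{-1})Q^Y .
\]
Optimising over rational $\eps$ shows that $X\mapsto(Q^X)^{1/2}$ is subadditive. Now (f) follows from (d) and (e), on taking $Y=X^n-X$.
\end{proof}

\end{document}
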